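\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{{\mathcal{S}p}^{\Sigma}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Oper}{Oper}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Model structures on coloured operads]{An existence criterion for model structures \\ on coloured operads}
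\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that coloured operads in a combinatorial monoidal model category admit transferred model structures if and only if that category has a symmetric monoidal fibrant replacement functor and symmetric monoidal path objects. In particular, symmetric spectra with the positive model structure have such a functor, a question left open by Kro and by Guti\'errez and Vogt. Among the stable model structures on symmetric spectra with flat cofibrations, we determine all those that transfer to operads, and construct the largest one. As an application, a Bousfield localization of symmetric spectra is realized by a symmetric monoidal functor precisely when it commutes with suspension.
\end{abstract}

\maketitle

\section{Introduction}
The homotopy theory of coloured operads in a monoidal model category $\V$, as developed by Berger and Moerdijk \cite{BM03}, \cite{BM07}, rests on a model structure whose weak equivalences and fibrations are detected entry by entry. This \emph{transferred} model structure does not always exist. Berger and Moerdijk obtained it from Quillen's path object argument, assuming a cofibrant unit, a symmetric monoidal fibrant replacement functor and a cocommutative interval. In the form given by Carmona \cite[Corollary 4.14]{Car24}, the argument needs only that fibrant replacements and path objects be given by (lax) symmetric monoidal functors.

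For spectra, these hypotheses are delicate because of Lewis's obstruction \cite{Lew91}. Kro constructed a symmetric monoidal fibrant replacement functor for orthogonal spectra with the positive model structure, and showed that his construction fails for symmetric spectra \cite[Remark 3.4]{Kro07}. Guti\'errez and Vogt \cite{GV12} left the existence of such a functor open and found a way around it. They viewed $C$-coloured operads as algebras over an operad in sets, and deduced from a theorem of Elmendorf and Mandell \cite{EM06} that the positive model structure transfers to $C$-coloured operads in symmetric spectra.

The proof of Elmendorf and Mandell analyses cell attachments through maps of the form $X\otimes_{\Sigma_n}j^{\pp n}$, where $j$ is a trivial cofibration. Harper \cite{Har09} extended it to all operads in symmetric spectra. Pavlov and Scholbach \cite{PS18}, \cite{PS19} and White and Yau \cite{WY18} turned it into general theorems, under hypotheses such as symmetric h-monoidality which force the pushouts of these maps to be weak equivalences. Both methods give sufficient conditions, and we know of no earlier condition that is also necessary.

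Here we show that the hypotheses of the path object argument are necessary. For combinatorial $\V$, the transferred model structure on $C$-coloured operads exists for all $C$ if and only if $\V$ has a symmetric monoidal fibrant replacement functor and a symmetric monoidal path functor (Theorem~\ref{main}). If $\V$ is pointed, the case of one colour already implies these conditions. The idea is to regard the identity functor of $\V$ as an algebra over a coloured operad and to replace it fibrantly as such. This produces the missing functor for symmetric spectra. By contrast, the hypotheses of the second method are not necessary. We construct a monoidal model category in which every operad is admissible, although some pushout of $j^{\pp 2}/\Sigma_2$ is not a weak equivalence (Example~\ref{counter}).

For symmetric spectra the criterion can be made explicit. Consider any cofibrantly generated model structure whose weak equivalences are the stable equivalences and whose cofibrations are flat. We prove that it transfers to coloured operads if and only if it transfers to commutative ring spectra, and that this happens if and only if level zero of every cofibrant spectrum has trivial reduced mod~$p$ homology for all primes $p$ (Theorem~\ref{spectra}). There is a largest such structure, and it has strictly more cofibrations than the positive flat model structure. This is the optimal form of \cite[Corollary 4.2]{GV12} among model structures with flat cofibrations.

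Finally, we apply the criterion to localizations. Guti\'errez and Vogt proved that enriched localizations preserve cofibrant spectra with an action of a cofibrant operad \cite[Theorem 5.2]{GV12}, and White and Yau \cite{WY18} treated arbitrary operads and monoidal Bousfield localizations. We show that the localization of symmetric spectra at a set of maps can be realized by a symmetric monoidal functor if and only if it commutes with suspension (Theorem~\ref{locspectra}). A single functor then localizes all algebras over all coloured operads, with no cofibrancy assumptions.

\section{Coloured operads and transferred model structures}
Throughout, $\V$ is a locally presentable closed symmetric monoidal category with unit $I$, equipped with a cofibrantly generated model structure. We do not assume the pushout-product axiom. Symmetric monoidal functors are understood to be lax, and monoidal natural transformations are required to respect units. We write $\V^{[1]}$ for the category of arrows of $\V$, with the objectwise tensor product.

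\subsection{Coloured operads and their algebras}\label{algebras}
We use the notation of \cite[\S 2]{GV12}. Thus $\Oper_C(\V)$ is the category of symmetric $C$-coloured operads in $\V$, with nullary operations allowed, and $\Alg_P(\V)$ is the category of algebras over $P$. An operad in sets acts on $\V$ through coproducts of copies of $I$. For every $C$ there is a coloured operad $S^C$ in sets whose algebras in $\V$ are the $C$-coloured operads \cite[\S 3]{GV12}.

A map $f\colon A\to B$ in $\V^C$ has an endomorphism operad
\[
\End(f)=\End(A)\times_{\Hom(A,B)}\End(B),
\]
where $\Hom(A,B)(c_1,\dots,c_n;c)=\Hom(A(c_1)\otimes\cdots\otimes A(c_n),B(c))$. A map $P\to\End(f)$ is the same as a pair of $P$-algebra structures for which $f$ is a map of algebras \cite[\S 2.3]{GV12}.

The nullary operations $Q(\,;c)$ of any $C$-coloured operad $Q$ form a $Q$-algebra under composition, naturally in $Q$. For $Q=\End(B)$ this algebra is $B$, and for $Q=\End(f)$ it is $A\times_BB=A$. The projection $\End(f)\to\End(B)$ induces $f$ on nullary operations.

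\subsection{Admissible operads}
A map of $P$-algebras is called a weak equivalence or a fibration if each of its components is one. The operad $P$ is \emph{admissible} if these classes define a model structure on $\Alg_P(\V)$. For $P=S^C$ this is the transferred model structure on $\Oper_C(\V)$. Let $J$ be a set of generating trivial cofibrations of $\V^C$, each concentrated in one colour, and let $F_P$ be the free algebra functor.

\begin{lemma}\label{transfer}
The following are equivalent:
\begin{itemize}
\item[(i)] $P$ is admissible.
\item[(ii)] Every map of $P$-algebras factors as a weak equivalence followed by a fibration.
\item[(iii)] Every relative $F_P(J)$-cell complex is a weak equivalence.
\end{itemize}
\end{lemma}
\begin{proof}
Clearly (i) implies (ii). A relative $F_P(J)$-cell complex has the left lifting property with respect to fibrations, so under (ii) it is a retract of a weak equivalence. Since $\Alg_P(\V)$ is locally presentable, (iii) implies (i) by the transfer theorem \cite[Theorem 11.3.2]{Hir03}.
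\end{proof}

We write $j^{\pp n}$ for the $n$-fold pushout-product of a map $j$. The next statement follows from the filtration of Elmendorf and Mandell \cite{EM06}; for coloured operads in $\V$, see \cite[\S 4]{WY18} or \cite[\S 5]{PS18}.

\begin{lemma}\label{filtration}
Each component of a relative $F_P(J)$-cell complex is a transfinite composition of pushouts of maps
\begin{equation}\label{sympp}
X\otimes_{\Sigma_n}j^{\pp n},
\end{equation}
where $n\ge1$, $X$ is an object of $\V$ with a $\Sigma_n$-action, and $j$ is a trivial cofibration. \qed
\end{lemma}

\subsection{Symmetric monoidal replacements}
\begin{definition}
A \emph{symmetric monoidal fibrant replacement functor} is a symmetric monoidal functor $R\colon\V\to\V$ with a monoidal transformation $\eta\colon\Id\to R$ whose components are weak equivalences with fibrant target.

A \emph{symmetric monoidal path functor} is a symmetric monoidal functor $\Pi\colon\V\to\V$ with monoidal transformations $s\colon\Id\to\Pi$ and $d_0,d_1\colon\Pi\to\Id$ satisfying $d_0s=d_1s=\mathrm{id}$. We require that, for fibrant $X$, the map $s_X$ be a weak equivalence and $(d_0,d_1)\colon\Pi X\to X\times X$ be a fibration.

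A \emph{symmetric monoidal factorization} is a symmetric monoidal functor $E\colon\V^{[1]}\to\V$ with monoidal transformations $\mathrm{dom}\to E\to\mathrm{cod}$ which factor every map as a weak equivalence followed by a fibration.
\end{definition}

If $G$ is symmetric monoidal and $\theta\colon\Id\to G$ is monoidal, then $G$ sends a $P$-algebra to a $GP$-algebra, which is a $P$-algebra by restriction along $\theta_P$. Monoidal transformations under $\Id$ induce maps of $P$-algebras. Hence $R$, $\eta$, $\Pi$, $s$, $d_0$ and $d_1$ all lift to $\Alg_P(\V)$ for every coloured operad $P$.

\section{Symmetric monoidal functors as algebras}

\subsection{A coloured operad for functors}\label{kappa}
Fix a regular cardinal $\kappa$ such that:
\begin{itemize}
\item[(i)] $\V$ is locally $\kappa$-presentable, $I$ is $\kappa$-presentable, and the $\kappa$-presentable objects are closed under tensor products;
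\item[(ii)] weak equivalences and fibrations are closed under $\kappa$-filtered colimits in $\V^{[1]}$.
\end{itemize}
Every sufficiently large regular cardinal has these properties. Indeed, suppose that $\V$ is locally $\lambda$-presentable and $\kappa\ge\lambda$. Every $\kappa$-presentable object is a retract of a $\kappa$-small colimit of $\lambda$-presentable ones \cite[Remark 1.30]{AR94}. So (i) holds as soon as $I$ and the tensor products of two $\lambda$-presentable objects are $\kappa$-presentable. Condition (ii) holds for fibrations once the sources and targets of the generating trivial cofibrations are $\kappa$-presentable, and for weak equivalences by \cite[Proposition 2.3]{Dug01}.

Let $\W$ be either $\V$ or $\V^{[1]}$. In both cases $\W$ satisfies (i), since the $\kappa$-presentable arrows are the arrows between $\kappa$-presentable objects. Choose a small full monoidal subcategory $\A\subset\W$ of $\kappa$-presentable objects that meets every isomorphism class of such objects. Let $P_\A$ be the operad in sets whose colours are the objects of $\A$, with
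\[
P_\A(a_1,\dots,a_n;a)=\A(a_1\otimes\cdots\otimes a_n,a).
\]

\begin{proposition}\label{functors}
Restriction to $\A$ is an equivalence from the category of symmetric monoidal functors $\W\to\V$ preserving $\kappa$-filtered colimits, with monoidal transformations as morphisms, to $\Alg_{P_\A}(\V)$.
\end{proposition}
\begin{proof}
A $P_\A$-algebra is the same as a symmetric monoidal functor $G\colon\A\to\V$, and maps of algebras are monoidal transformations. The unary operations give the functor, while the identities of $a\otimes b$ and of the unit, viewed as binary and nullary operations, give the structure maps.

For every $n$, the category $\W^n$ is the free completion of $\A^n$ under $\kappa$-filtered colimits. Restriction is therefore an equivalence from the functors $\W^n\to\V$ preserving these colimits to all functors $\A^n\to\V$. In particular $G$ extends to $\W$. Tensor products preserve colimits in each variable, so $G(-)\otimes G(-)$ and $G(-\otimes-)$ preserve $\kappa$-filtered colimits, as do all the functors in the coherence axioms. Hence the structure maps of $G$ extend uniquely, and the extensions satisfy the axioms. The same reasoning applies to monoidal transformations.
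\end{proof}

\subsection{The existence criterion}
\begin{theorem}\label{main}
The following are equivalent:
\begin{itemize}
\item[(i)] $\Oper_C(\V)$ admits the transferred model structure for every set $C$.
\item[(ii)] Every coloured operad in $\V$ is admissible.
\item[(iii)] Every coloured operad in sets is admissible in $\V$.
\item[(iv)] $\V$ has a symmetric monoidal factorization.
\item[(v)] $\V$ has a symmetric monoidal fibrant replacement functor and a symmetric monoidal path functor.
\end{itemize}
If $\V$ is pointed, they are also equivalent to:
\begin{itemize}
\item[(vi)] $\Oper_C(\V)$ admits the transferred model structure for some nonempty set $C$.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $f\colon A\to B$ be a map of $P$-algebras. Factor the projection $\End(f)\to\End(B)$ as a weak equivalence $\End(f)\to Q$ followed by a fibration. By \S\ref{algebras}, the nullary operations give a factorization of $f$ in the category of $\End(f)$-algebras, as a weak equivalence followed by a fibration. Restrict along $P\to\End(f)$ and apply Lemma~\ref{transfer}.

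Condition (iii) is a special case of (ii), and it implies (i) by taking the operads $S^C$.

(iii)$\Rightarrow$(iv). Take $\W=\V^{[1]}$ in Proposition~\ref{functors}. The functors $\mathrm{dom}$ and $\mathrm{cod}$ are symmetric monoidal and preserve colimits, and the tautological transformation $\mathrm{dom}\to\mathrm{cod}$ is monoidal. It thus defines a map of $P_\A$-algebras, which we factor as a weak equivalence followed by a fibration. We obtain a symmetric monoidal functor $E$ preserving $\kappa$-filtered colimits and a factorization $\mathrm{dom}\to E\to\mathrm{cod}$ by monoidal transformations. On objects of $\A$, the first is a weak equivalence and the second is a fibration. Every arrow is a $\kappa$-filtered colimit of objects of $\A$, so the same holds for all arrows by the choice of $\kappa$.

(iv)$\Rightarrow$(v). The functors $\V\to\V^{[1]}$ sending $X$ to $X\to *$ and to the diagonal $X\to X\times X$ are symmetric monoidal. For the second, the structure map on targets is the map $(X\times X)\otimes(Y\times Y)\to(X\otimes Y)\times(X\otimes Y)$ given by the projections. Composing these functors with $E$ gives $R$ and $\Pi$.

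(v)$\Rightarrow$(ii). Let $u\colon A\to B$ be a relative $F_P(J)$-cell complex. Since $RA$ is fibrant, there is a map of algebras $r\colon B\to RA$ with $ru=\eta_A$. The maps $\eta_B$ and $Ru\circ r$ agree on $A$. Lifting against the fibration $\Pi RB\to RB\times RB$, we find $h\colon B\to\Pi RB$ with $hu=s\eta_Bu$, $d_0h=\eta_B$ and $d_1h=Ru\circ r$. Since $d_0$, $d_1$ and $\eta_B$ are weak equivalences, so is $Ru\circ r$. As $ru$ is a weak equivalence too, the two-out-of-six property shows that $u$ is one.

Clearly (i) implies (vi). To finish, assume (vi) and let $\V$ be pointed. A one-coloured operad $O$ defines a $C$-coloured operad with $O(n)$ in every entry of valence $n$. Factoring in $\Oper_C(\V)$ and restricting to one colour, we see that maps of one-coloured operads factor as a weak equivalence followed by a fibration.

Let $P$ be a $D$-coloured operad, for any set $D$, and let $f\colon A\to B$ be a map of $P$-algebras. Let $g\colon A'\to B'$ be the coproduct of the components $f_d$. Since $\V$ is pointed, there are maps $\iota_d\colon f_d\to g$ and $\rho_d\colon g\to f_d$ in $\V^{[1]}$ with $\rho_d\iota_d=\mathrm{id}$. As in the first paragraph, $g$ factors as a weak equivalence $A'\to Y$ followed by a fibration $Y\to B'$ of $\End(g)$-algebras. The formula $\omega\mapsto\iota_d\circ\omega\circ(\rho_{d_1}\otimes\cdots\otimes\rho_{d_n})$ defines maps
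\[
\End(f)(d_1,\dots,d_n;d)\longrightarrow\End(g)(n).
\]
They respect composition and the symmetric group actions, and they send the unit of colour $d$ to the idempotent $e_d=\iota_d\rho_d$. Hence the retracts of an $\End(g)$-algebra that split the $e_d$ form an $\End(f)$-algebra, functorially. From $A'$ and $B'$ we recover $A$ and $B$. We obtain a factorization of $f$ by maps of $P$-algebras, each of whose components is a retract of $A'\to Y\to B'$. By Lemma~\ref{transfer}, $P$ is admissible.
\end{proof}

\begin{corollary}\label{simplicial}
Suppose that $\V$ is a simplicial model category whose tensoring is induced by a strong symmetric monoidal functor from simplicial sets. Then $\Oper_C(\V)$ admits the transferred model structure for all $C$ if and only if $\V$ has a symmetric monoidal fibrant replacement functor.
\end{corollary}
\begin{proof}
The diagonal of $\Delta^1$ makes $X\mapsto X^{\Delta^1}$ a symmetric monoidal path functor.
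\end{proof}

\begin{remark}
The implication (iii)$\Rightarrow$(i) is the argument of \cite{GV12}, and (v)$\Rightarrow$(ii) is the path object argument of \cite{BM03}, \cite{Kro07}, \cite{Car24}. That model structures on operads force model structures on algebras is a familiar obstruction; compare \cite{BDW23}. The new points are the passage from (iii) to (iv) and the reduction to one colour.

They provide symmetric monoidal fibrant replacements wherever admissibility has been proved by cell attachments, for instance for motivic symmetric spectra with the positive stable model structure \cite{PS19}.
\end{remark}

\subsection{Symmetric pushout-products}
In view of Lemma~\ref{filtration}, one may ask whether the conditions of Theorem~\ref{main} force the pushouts of the maps \eqref{sympp} to be weak equivalences. This is true under a properness assumption, and false in general.

Following \cite{BB17}, a map $u\colon K\to L$ is an \emph{h-cofibration} if the functor $L\amalg_K-$ preserves weak equivalences between objects under $K$. Symmetric h-monoidality \cite[\S 2]{PS18} requires, among other things, that the maps \eqref{sympp} be both h-cofibrations and weak equivalences.

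\begin{proposition}
Suppose that $\V$ is left proper, that weak equivalences are closed under transfinite composition, and that the maps \eqref{sympp} are h-cofibrations. Then the conditions of Theorem~\ref{main} hold if and only if the maps \eqref{sympp} are weak equivalences.
\end{proposition}
\begin{proof}
If an h-cofibration is a weak equivalence, then so are all its pushouts. To see this, factor the attaching map as a cofibration followed by a weak equivalence and use left properness. Sufficiency now follows from Lemmas~\ref{transfer} and~\ref{filtration}.

For necessity, let $j\colon K\to L$ be a trivial cofibration. Consider the operad with two colours $a$, $b$ whose only operations, apart from the units, are $P(a,\dots,a;b)=X$ in valence $n$. The free algebra on $K$, placed in colour $a$, has $X\otimes_{\Sigma_n}K^{\otimes n}$ in colour $b$. As $P$ is admissible, $X\otimes_{\Sigma_n}j^{\otimes n}$ is a weak equivalence. Filtering by the number of factors $L$ writes this map as a composite of pushouts of the maps
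\[
(X\otimes_{\Sigma_{n-m}}K^{\otimes(n-m)})\otimes_{\Sigma_m}j^{\pp m},\qquad m=1,\dots,n,
\]
the last step being \eqref{sympp} itself. By induction on $n$ the earlier steps are weak equivalences, hence so is the last.
\end{proof}

\begin{example}\label{counter}
We construct a combinatorial monoidal model category with cofibrant unit, satisfying the monoid axiom and the conditions of Theorem~\ref{main}, in which some pushout of $j^{\pp2}/\Sigma_2$ is not a weak equivalence, for a trivial cofibration $j$.

Let $\V_0$ be the category of sets, $\V_1$ that of sets with an idempotent self-map, and $\V_2$ that of Boolean algebras. Let $L$ be the free object of $\V_1$ on one generator, $e$ its nontrivial idempotent endomorphism, and $j\colon K\to L$ the inclusion of the image of $e$. We write $2^Y$ for the algebra of subsets of $Y$. Thus $2^{*}$ is initial, $2^{\emptyset}$ is the trivial algebra, and $2^{\{0,1\}}$ is free on one generator. Define generating sets and weak equivalences as follows.
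\begin{itemize}
\item In $\V_0$, take $I_0=\{\emptyset\to *\}$ and $J_0=\{*\to\{0,1\}\}$. A map is a weak equivalence unless its source is empty and its target is not.
\item In $\V_1$, take $I_1=J_1=\{j\}$. Every map is a weak equivalence.
\item In $\V_2$, take $J_2=\{2^*\to2^{\{0,1\}}\}$ and $I_2=J_2\cup\{2^*\to2^\emptyset\}$. A map is a weak equivalence unless its target is trivial and its source is not.
\end{itemize}
In each case, a map is a weak equivalence whenever there is some map in the opposite direction. The relative $J_i$-cell complexes are $I_i$-cofibrations and split monomorphisms. The $I_i$-injective maps are exactly the $J_i$-injective weak equivalences. So we have three model categories \cite[Theorem 2.1.19]{Hov99}, in which all objects are fibrant. Let $\V$ be their product.

Let $T=\{00,01,10,11',11''\}$, with its evident projection $\pi=(\pi_1,\pi_2)\colon T\to\{0,1\}^2$. Define commuting idempotents of $T$ by $\varepsilon_1(t)=(0,\pi_2t)$ and $\varepsilon_2(t)=(\pi_1t,0)$. Let $\sigma$ be the involution exchanging $01$ with $10$ and $11'$ with $11''$, so that $\sigma\varepsilon_1=\varepsilon_2\sigma$. Since $\V_1$ is the category of presheaves on the monoid $\{1,e\}$, there is a functor $b\colon\V_1\times\V_1\to\V_2$, preserving colimits in each variable, with $b(L,L)=2^T$ and with the two copies of $e$ acting through $\varepsilon_1$ and $\varepsilon_2$. The involution $\sigma$ induces a symmetry $b(X,X')\cong b(X',X)$. Writing a dot for copowers, set
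\[
(U,X,B)\otimes(U',X',B')=\bigl(U\times U',\ U\cdot X'\amalg U'\cdot X,\ U\cdot B'\amalg U'\cdot B\amalg b(X,X')\bigr).
\]
This is a graded tensor product with $\V_i$ in degree $i$, in which everything of degree greater than two is initial. The coherence axioms reduce to those for copowers and to $\sigma^2=1$. The product preserves colimits in each variable, so $\V$ is closed symmetric monoidal. Its unit is the point of $\V_0$.

We check the pushout-product axiom on generators. Pushout-product with $\emptyset\to*$ is the identity operation. The pushout-product of $*\to\{0,1\}$ with a cofibration $A\to B$ is the cofibration $B\amalg A\to B\amalg B$, which is a weak equivalence because there is a map backwards. For degree reasons, only $j\pp j$ remains. The subalgebras $b(L,K)$ and $b(K,L)$ of $2^T$ consist of the subsets pulled back along $\pi_1$ and $\pi_2$, and $b(K,K)=2^*$. Hence $j\pp j$ is the map
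\[
\pi^{-1}\colon 2^{\{0,1\}^2}\longrightarrow2^T.
\]
It is a trivial cofibration, because $\pi$ is a retract of the projection $\{0,1\}^2\times\{0,1\}\to\{0,1\}^2$. The monoid axiom holds because all trivial cofibrations are split monomorphisms. Condition (v) of Theorem~\ref{main} holds with $R=\Id$ and $\Pi X=X\times X$.

Now, for a finite $\Sigma_2$-set $Y$, the coinvariants of $2^Y$ are the algebra of subsets of the fixed points of $Y$. So $j^{\pp2}/\Sigma_2$ is the restriction $2^{\{00,11\}}\to2^{\{00\}}$. Its pushout along the weak equivalence $2^{\{00,11\}}\to2^{\{11\}}$ is $2^{\{11\}}\to2^\emptyset$, which is not a weak equivalence. This square also shows that $j^{\pp2}/\Sigma_2$ is not an h-cofibration. Thus $\V$ is not symmetric h-monoidal, and it does not satisfy the commutative monoid axiom of \cite{Whi17}.
\end{example}

\section{Model structures on symmetric spectra}
Let $\Sp$ be the category of symmetric spectra of simplicial sets, with unit $S$. It is pointed and locally presentable.

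\subsection{Flat cofibrations}
Let $G_m$ be left adjoint to evaluation at level $m$, viewed as a functor to pointed $\Sigma_m$-simplicial sets. In particular $G_0=\Sigma^\infty$. The \emph{flat cofibrations}, also called $S$-cofibrations, are generated by the maps $G_m(i)$ with $i$ a monomorphism and $m\ge0$. The \emph{positive flat cofibrations} are generated by those with $m\ge1$. They are the cofibrations of a model structure whose weak equivalences are the stable equivalences \cite{Shi04}, and they include the cofibrations of the positive model structure of \cite{MMSS01}.

Every map $K\to L$ has a skeleton filtration $K=F^{-1}\to F^0\to F^1\to\cdots$ with colimit $L$. Here $F^{m-1}\to F^m$ is a pushout of $G_m(\nu_m)$, where $\nu_m\colon (F^{m-1})_m\to L_m$ is the latching map. The map is a flat cofibration exactly when every $\nu_m$ is a monomorphism. We use the following facts from \cite[\S 5.3]{HSS00}.
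\begin{itemize}
\item[(a)] The monomorphisms and stable equivalences are the cofibrations and weak equivalences of a model structure. So cofibres of monomorphisms, and colimits of continuous chains of monomorphisms, are homotopy colimits.
\item[(b)] The pushout-product of a flat cofibration with a monomorphism is a monomorphism. It is a flat cofibration if both maps are, and a stable equivalence if one of them is.
\item[(c)] Smashing with a flat spectrum preserves stable equivalences.
\end{itemize}
A levelwise isomorphism in integral homology is a stable equivalence, since its double suspension is a level equivalence.

\begin{definition}
A flat cofibration $K\to L$ is \emph{weakly positive} if $K_0\to L_0$ induces an isomorphism in mod~$p$ homology for every prime $p$. A flat spectrum $D$ is weakly positive if $*\to D$ is so, that is, if $\widetilde H_*(D_0;\mathbb{Z})$ is a rational vector space.
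\end{definition}

\subsection{Orbits of smash powers}
Let a finite group $G$ act on a pointed simplicial set or a symmetric spectrum $Y$. We write
\[
q_Y\colon Y_{hG}=EG_+\wedge_GY\longrightarrow Y/G
\]
for the canonical map. Both sides are formed levelwise, and both preserve monomorphisms and their cofibres. For a pointed simplicial set, $q_Y$ is an isomorphism in homology with coefficients in a field if the isotropy groups of the non-base simplices have order invertible in that field.

The next lemma is well known when $D_0$ is a point; see \cite[\S 15]{MMSS01}, \cite{Shi04}, \cite{Har09}.

\begin{lemma}\label{orbits}
For a flat spectrum $D$, the following are equivalent:
\begin{itemize}
\item[(i)] $D$ is weakly positive.
\item[(ii)] For every $n\ge1$ and every spectrum $X$ with a $\Sigma_n$-action, the map $(X\wedge D^{\wedge n})_{h\Sigma_n}\to X\wedge_{\Sigma_n}D^{\wedge n}$ is a stable equivalence.
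\item[(iii)] For every prime $p$, the map $(D^{\wedge p})_{h\Sigma_p}\to D^{\wedge p}/\Sigma_p$ is a stable equivalence.
\end{itemize}
\end{lemma}
\begin{proof}
The skeleton filtration of $D$ has quotients $G_mA_m$, where $A$ is a symmetric sequence with $A_0=D_0$. Filter $D^{\wedge n}$ by total degree. The $m$th step is a pushout of the wedge of the pushout-products of the maps $F^{m_i-1}\to F^{m_i}$, taken over $m_1+\dots+m_n=m$. By (b), we obtain a $\Sigma_n$-equivariant filtration of $X\wedge D^{\wedge n}$ by monomorphisms, which is finite in each level. Regard symmetric sequences as functors on finite sets. In level $k$, the $m$th quotient is
\begin{equation}\label{graded}
\bigvee_{(U_1,\dots,U_n)}X_U\wedge A_{U_1}\wedge\cdots\wedge A_{U_n}.
\end{equation}
Here the $U_i$ are pairwise disjoint subsets of $\{1,\dots,k\}$ with $m$ elements in total, and $U$ is the complement of their union. The group $\Sigma_n$ permutes the tuples. The stabilizer of a tuple is the symmetric group $\Sigma_a$ on the set of indices $i$ with $U_i=\emptyset$. The corresponding summand has the form $Z\wedge D_0^{\wedge a}$, for a pointed $\Sigma_a$-simplicial set $Z$.

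(i)$\Rightarrow$(ii). We show that the map is a levelwise isomorphism in integral homology. It is always one in rational homology, so fix a prime $p$. By \eqref{graded}, it suffices to show that
\[
(Z\wedge D_0^{\wedge a})_{h\Sigma_a}\longrightarrow Z\wedge_{\Sigma_a}D_0^{\wedge a}
\]
is an isomorphism in mod~$p$ homology. This is clear for $a=0$. For $a\ge1$, both sides have the form $Z'\wedge_{\Sigma_a}D_0^{\wedge a}$, and we claim that such a space is mod~$p$ acyclic. We use an argument of Dold \cite{Dol58}. The simplicial vector space $V=\widetilde{\F}_p[D_0]$ has trivial homotopy groups. So there is a simplicial homotopy from the identity to zero, given by linear maps $h_\tau\colon V_r\to V_r$ for $\tau\in\Delta^1_r$. The maps $1\otimes h_\tau^{\otimes a}$ then form a homotopy from the identity to zero on the degreewise tensor product
\[
\widetilde{\F}_p[Z']\otimes_{\Sigma_a}V^{\otimes a}=\widetilde{\F}_p[Z'\wedge_{\Sigma_a}D_0^{\wedge a}].
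\]
This proves the claim.

Condition (iii) is a special case of (ii).

(iii)$\Rightarrow$(i). Let $Y=D^{\wedge p}$. The bottom stage of its filtration is $\Sigma^\infty D_0^{\wedge p}$. Let $Y'\cong\Sigma^\infty D_0$ be the diagonal in it, on which $\Sigma_p$ acts trivially. The isotropy group of a simplex outside $Y'$ has order prime to $p$. Indeed, in filtration zero it is a proper Young subgroup, and in positive filtration it lies in some $\Sigma_a$ with $a<p$, by \eqref{graded}.

Write $c(Y)$ for the mapping cone of $q_Y$, and let $M$ be a mod~$p$ Moore space. Then $c(Y/Y')$ is levelwise mod~$p$ acyclic, so $M\wedge c(Y/Y')$ is stably contractible. By hypothesis $c(Y)$ is stably contractible. The cofibre sequence $c(Y')\to c(Y)\to c(Y/Y')$ shows that
\[
M\wedge c(Y')\simeq\Sigma^\infty(M\wedge\Sigma B\Sigma_p\wedge D_0)
\]
is stably contractible as well. Both $M$ and $B\Sigma_p$ have nonzero reduced mod~$p$ homology. The K\"unneth theorem now gives $\widetilde H_*(D_0;\F_p)=0$.
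\end{proof}

\subsection{The weakly positive model structure}
We prove admissibility in a form that also covers localizations. A \emph{localizing subcategory} $\N$ of the stable homotopy category is a full triangulated subcategory closed under coproducts. It is closed under homotopy colimits and, since the sphere generates, under derived smash products with arbitrary spectra. An \emph{$\N$-equivalence} is a map whose homotopy cofibre lies in $\N$.

\begin{proposition}\label{admissible}
Consider a cofibrantly generated model structure on $\Sp$ whose weak equivalences are the $\N$-equivalences and whose cofibrations are weakly positive. Then every coloured operad in $\Sp$ is admissible.
\end{proposition}
\begin{proof}
Let $j$ be a trivial cofibration. Its cofibre $D$ is weakly positive and lies in $\N$. For any $\Sigma_n$-spectrum $X$, the map $X\wedge j^{\pp n}$ is a monomorphism by (b), and hence so is $X\wedge_{\Sigma_n}j^{\pp n}$. The cofibre of the latter is $X\wedge_{\Sigma_n}D^{\wedge n}$, which is stably equivalent to $(X\wedge D^{\wedge n})_{h\Sigma_n}$ by Lemma~\ref{orbits}. By (c), the spectrum $X\wedge D^{\wedge n}$ lies in $\N$, and so do its homotopy orbits. By (a), monomorphisms with cofibre in $\N$ are closed under pushouts and transfinite composition. Now apply Lemmas~\ref{transfer} and~\ref{filtration}.
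\end{proof}

\begin{theorem}\label{spectra}
Consider a cofibrantly generated model structure on $\Sp$ whose weak equivalences are the stable equivalences and whose cofibrations are flat. The following are equivalent:
\begin{itemize}
\item[(i)] $\Oper_C(\Sp)$ admits the transferred model structure for some nonempty set $C$, or equivalently for every set $C$.
\item[(ii)] Every coloured operad in $\Sp$ is admissible.
\item[(iii)] Commutative ring spectra admit the transferred model structure.
\item[(iv)] Every cofibration is weakly positive.
\end{itemize}
Moreover, there is such a model structure whose cofibrations are all the weakly positive cofibrations. It is simplicial and monoidal.
\end{theorem}
\begin{proof}
Theorem~\ref{main} gives the equivalence of (i) and (ii), and (iii) is a special case of (ii). Proposition~\ref{admissible} with $\N=0$ shows that (iv) implies (ii).

Assume (iii). It suffices to show that every cofibrant spectrum $D$ is weakly positive, since this applies to the cofibre of any cofibration. Suppose first that $D$ is stably contractible. Then the map of free commutative ring spectra $S\to\bigvee_{n\ge0}D^{\wedge n}/\Sigma_n$ is a trivial cofibration, so $D^{\wedge p}/\Sigma_p$ is stably contractible for every $p$. By (c), so is $(D^{\wedge p})_{h\Sigma_p}$. Hence $D$ is weakly positive by Lemma~\ref{orbits}.

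For general $D$, let $D'\subset D$ be obtained by replacing level zero by a point. The inclusion is a stable equivalence, so it factors as a trivial cofibration $D'\to E$ followed by a trivial fibration $E\to D$. By the first case, $E_0=(E/D')_0$ is mod~$p$ acyclic for all $p$. The same holds for $D_0$, since $D$ is a retract of $E$. This proves (iv).

It remains to construct the last model structure. By Bousfield's theorem \cite{Bou75}, the monomorphisms of pointed simplicial sets that are isomorphisms in homology with coefficients in $\bigoplus_p\F_p$ are generated by a set $H$. Let $I'$ be the union of $\Sigma^\infty H$ and a generating set of positive flat cofibrations. The weakly positive cofibrations contain $I'$ and are closed under pushouts, transfinite composition and retracts. Conversely, the skeleton filtration writes a weakly positive cofibration $f$ as a pushout of $\Sigma^\infty f_0$ followed by a positive flat cofibration. So the $I'$-cofibrations are exactly the weakly positive cofibrations.

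We apply Smith's theorem \cite[Theorem 1.7]{Bek00}. The stable equivalences satisfy its accessibility, retract and two-out-of-three hypotheses, being the weak equivalences of a combinatorial model category. Every $I'$-injective map is a positive flat trivial fibration, hence a stable equivalence. The $I'$-cofibrations that are stable equivalences are closed under pushouts and transfinite composition, by (a). This gives the model structure.

Let $f$ and $g$ be flat cofibrations. The cofibre of $f\pp g$ in level zero is the smash product of the cofibres of $f_0$ and $g_0$. So $f\pp g$ is weakly positive if one of $f$, $g$ is. Together with (b), this gives the pushout-product axiom and the simplicial axiom. The unit axiom follows from (c).
\end{proof}

We call this the \emph{weakly positive model structure}. It has strictly more cofibrations than the positive flat one, since the suspension spectrum of a Moore space $M(\mathbb{Q},2)$ is cofibrant in it.

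\begin{corollary}\label{kro}
The positive, positive flat and weakly positive model structures on $\Sp$ each have a symmetric monoidal factorization, and in particular a symmetric monoidal fibrant replacement functor.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{spectra} and~\ref{main}.
\end{proof}

\begin{remark}
For the positive model structure, Corollary~\ref{kro} needs only Theorem~\ref{main} and \cite[Theorem 1.3]{EM06}. Conversely, by Corollary~\ref{simplicial}, a simplicial model structure as in Theorem~\ref{spectra} has a symmetric monoidal fibrant replacement functor only if its cofibrations are weakly positive. For these model structures, Lewis's obstruction \cite{Lew91} is the special case that $S$ cannot be cofibrant. We do not classify model structures with non-flat cofibrations; for those, Theorem~\ref{main} remains available.
\end{remark}

\section{Localization of algebras}

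\subsection{Symmetric monoidal localization functors}
Let $\V'$ be a cofibrantly generated left Bousfield localization of $\V$. We call a map a \emph{localization} if it is a weak equivalence in $\V'$ and its target is fibrant in $\V'$. For a fixed monad, the different senses in which localization can preserve algebras are compared in \cite{BW21} and \cite{CRT21}. When all operads are considered at once, preservation turns out to be witnessed by one functor.

\begin{theorem}\label{loc}
Suppose that $\V$ satisfies the conditions of Theorem~\ref{main}. The following are equivalent:
\begin{itemize}
\item[(i)] For every coloured operad $P$ in $\V$ and every $P$-algebra $A$, there is a map of $P$-algebras $A\to A'$ whose components are localizations.
\item[(ii)] There are a symmetric monoidal functor $L\colon\V\to\V$ and a monoidal transformation $\eta\colon\Id\to L$ whose components are localizations.
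\item[(iii)] Every coloured operad is admissible in $\V'$.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Choose $\kappa$ as in \S\ref{kappa} for $\V'$, and take $\W=\V$ in Proposition~\ref{functors}. Apply (i) to the $P_\A$-algebra given by the identity functor. We obtain $\eta\colon\Id\to L$, where $L$ preserves $\kappa$-filtered colimits and $\eta_X$ is a localization for $\kappa$-presentable $X$. Localizations are closed under $\kappa$-filtered colimits, so every $\eta_X$ is one.

(ii)$\Rightarrow$(iii). Let $\Pi$ be a symmetric monoidal path functor for $\V$, and let $X$ be fibrant in $\V'$. Then $d_0\colon\Pi X\to X$ is a trivial fibration, so $\Pi X$ is fibrant in $\V'$. A fibration of $\V$ between fibrant objects of $\V'$ is a fibration of $\V'$ \cite[Proposition 3.3.16]{Hir03}. Hence $\Pi$ is also a path functor for $\V'$, and Theorem~\ref{main} applies to $\V'$.

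(iii)$\Rightarrow$(i). Take a fibrant replacement of $A$.
\end{proof}

\subsection{Localization of symmetric spectra}
We now give $\Sp$ the positive or the weakly positive model structure. Both are left proper and combinatorial, so the left Bousfield localization at any set of maps exists and is combinatorial. We say that it \emph{commutes with suspension} if its local objects are closed under suspension in the homotopy category.

\begin{theorem}\label{locspectra}
The localization of $\Sp$ at a set of maps satisfies the conditions of Theorem~\ref{loc} if and only if it commutes with suspension. In particular, for every spectrum $E$, the $E_*$-localization is realized by a symmetric monoidal functor $L_E\colon\Sp\to\Sp$ and a monoidal transformation $\Id\to L_E$.
\end{theorem}
\begin{proof}
Local objects are always closed under loops. If they are also closed under suspension, then the spectra with no nonzero maps to local objects form a localizing subcategory $\N$, and the local equivalences are the $\N$-equivalences. Proposition~\ref{admissible} then gives condition (iii) of Theorem~\ref{loc}. This applies to $E_*$-localization, which is the localization at a set of maps \cite{Bou79}.

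Conversely, let $(L,\eta)$ be as in condition (ii). Let $Z$ be local and let $X$ be a cofibrant model of the $(-1)$-sphere. The composite
\[
X\wedge L\Hom(X,Z)\longrightarrow LX\wedge L\Hom(X,Z)\longrightarrow L(X\wedge\Hom(X,Z))\longrightarrow LZ
\]
has an adjoint $t\colon L\Hom(X,Z)\to\Hom(X,LZ)$. Since $\eta$ is monoidal, we have $t\circ\eta_{\Hom(X,Z)}=\Hom(X,\eta_Z)$. This map is a stable equivalence, because $\eta_Z$ is a stable equivalence between fibrant spectra. So $\Hom(X,Z)\simeq\Sigma Z$ is a retract of a local object in the homotopy category, and is therefore local.
\end{proof}

Guti\'errez and Vogt consider \emph{enriched homotopical localizations} $(L,\eta)$ of $\Sp$ with the positive model structure, enriched over itself \cite[Definition 5.1]{GV12}. These are not assumed to come from a set of maps. We need only that each $\eta_X$ is an $L$-equivalence with $L$-local target, and that $L$-equivalences induce stable equivalences on derived function spectra into $L$-local objects.

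\begin{corollary}
Let $(L,\eta)$ be an enriched homotopical localization of $\Sp$, let $P$ be any coloured operad in $\Sp$, and let $A$ be any $P$-algebra. There is a map of $P$-algebras $A\to A'$ whose components are $L$-equivalences with $L$-local targets. It is unique up to a zigzag of stable equivalences of $P$-algebras under $A$.
\end{corollary}
\begin{proof}
Let $T$ be a set of maps representing all positive and negative suspensions of the maps $\eta_{A(c)}$. Localization at $T$ commutes with suspension. Each $\eta_{A(c)}$ is a $T$-equivalence and each $LA(c)$ is $T$-local. So a map out of $A(c)$ is a $T$-localization exactly when it is an $L$-equivalence with $L$-local target. Existence follows from Theorem~\ref{locspectra}.

Given two such maps $A\to A'$ and $A\to A''$, choose a trivial cofibration $A\to\widetilde A$ with fibrant target in the $T$-local model structure on $P$-algebras. Both maps extend over $\widetilde A$. The extensions are $T$-equivalences between $T$-local objects in each colour, hence stable equivalences.
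\end{proof}

\begin{remark}
The corollary applies to every module over every ring spectrum, whereas \cite[Corollary 5.5]{GV12} assumes both to be cofibrant. For localizations at a set of maps, such preservation was known from \cite[\S 8]{WY18}. Theorem~\ref{locspectra} adds that one can take $A'=LA$, for a functor $L$ chosen independently of $P$ and $A$. In contrast with \cite{GV12}, we choose the point-set model of the localization, and we do not claim that its unit is a cofibration.
\end{remark}

\end{document}
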